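\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmkks}[pro]{Remarks}

\newcommand{\s}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cl}{\operatorname{cl}}

\title[Connected sums of m-small knots]{Bridge surfaces and the Heegaard genus of a connected sum of {m}-small knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{Heegaard splitting, tunnel number, bridge surface, primitive meridian}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kobayashi and Rieck: for m-small knots in closed orientable 3-manifolds, the Heegaard genus of the exterior fails to be additive under connected sum exactly when a proper subsum admits a primitive meridian. One untelescoping of a minimal genus splitting yields a bridge surface for every summand, and two counts finish the argument.
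\end{abstract}
\maketitle

\section{Introduction}

Consider knots $K_1,\dots,K_n$ in closed orientable 3-manifolds $M_1,\dots,M_n$. Write $X_i=E(K_i)$ for their exteriors, $X=E(\#_{i=1}^nK_i)$ for the exterior of their connected sum, and $g(\cdot)$ for Heegaard genus. Tunnel systems for the summands, with one extra tunnel in each decomposing annulus, give the familiar bound
\begin{equation}\label{eq:upper}
g(X)\le \sum_{i=1}^n g(X_i).
\end{equation}
The question is when this bound is strict. The answer involves the following notion; other terms are explained in Sections~\ref{sec:background} and~\ref{sec:bridge}.

\begin{dfn}\label{dfn:pm}
A knot $K$ admits a \emph{primitive meridian} if some minimal genus Heegaard surface of $E(K)$ carries two curves that cross exactly once, of which one bounds a disk in the handlebody and the other is joined to a meridian of $K$ by a vertical annulus in the compression body.
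\end{dfn}

Morimoto \cite{Mo} proved that for two m-small knots in $S^3$, inequality \eqref{eq:upper} is strict if and only if one of them admits a primitive meridian. He conjectured the same for all pairs of knots in $S^3$. That conjecture is false \cite{KRadd}, but Kobayashi and Rieck \cite[Theorem~1.4]{KR} extended his theorem to any number of m-small knots in arbitrary closed orientable manifolds. Our purpose is to give a short proof of their result, which is the equivalence of (1) and (2) below. Condition (3) is the intermediate step.

\begin{thm}\label{thm:main}
If $K_1,\dots,K_n$ $(n\ge2)$ are m-small knots in closed orientable 3-manifolds, the following are equivalent.
\begin{enumerate}
\item $g(X)<\sum_{i=1}^n g(X_i)$.
\item For some non-empty proper subset $I\subset\{1,\dots,n\}$, the knot $\#_{i\in I}K_i$ admits a primitive meridian.
\item Some $K_i$ has a $(g(X_i)-1,b)$-surface with $1\le b\le n-1$.
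\end{enumerate}
\end{thm}

\begin{rmkks}
\begin{enumerate}
\item The proof in \cite{KR} rests on the Swallow Follow Torus Theorem and the Hopf--Haken Annulus Theorem. These concern $X$ with any number of meridians drilled out, and the second is proved by a double induction with many cases. We need neither theorem, nor two of their ingredients: prime decomposition of knots, and the classification of Heegaard splittings of (planar surface)$\times S^1$. Reducible exteriors and solid tori, which both theorems exclude, are covered here.

\item The closest earlier argument is \cite[Proposition~2.2]{KRadd}, where Kobayashi and Rieck, building on \cite{KRlocal}, extract a bridge surface from a strongly irreducible splitting of a drilled knot exterior. Case~2 in Section~\ref{sec:restriction} adapts that argument. In \cite{KRadd} it is combined with the Swallow Follow Torus Theorem and an induction; we apply it to all the summands in one generalized splitting. Condition (3) and the constructions of Section~\ref{sec:bridge} are also known; see \cite{Mo,KRcrelle,KRadd,KRgrowth}.

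\item Counting Euler characteristic summand by summand in an untelescoping follows Scharlemann and Schultens \cite{SS}. Taylor and Tomova \cite{TT} derived inequalities of the form \eqref{eq:two} below, for knots that are both small and m-small, from their theory of thin position for pairs. Exchanging a knot exterior for a solid torus inside a generalized splitting is a device used by Schirmer \cite{Schirmer} in a harder situation.
\end{enumerate}
\end{rmkks}

Here is the plan. We untelescope a minimal genus splitting of $X$ and make it meet the tori $\del X_i\subset X$ in as few meridians as possible. The Restriction Theorem (Theorem~\ref{thm:restriction}) says that, with one easy exception, it then cuts each $X_i$ into compression bodies. This gives each $K_i$ a bridge surface, of genus $g_i$ with $b_i\ge0$ bridges. In Section~\ref{sec:bounds} we show that
\begin{equation}\label{eq:two}
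\sum_{i=1}^n (g_i+b_i-1)\le g(X)-1
\qquad\text{and}\qquad
\sum_{i=1}^n g_i\le g(X).
\end{equation}
The first inequality counts Euler characteristic. For the second we exchange each $K_i$ for a trivial knot or a lens space core, and use additivity of genus in the resulting closed manifold. If \eqref{eq:upper} is strict, the second inequality finds a summand with $g_i<g(X_i)$, and the first bounds its number of bridges. This is condition (3). Adding other summands removes those bridges one at a time, until a primitive meridian appears.

\section{Background}\label{sec:background}

Manifolds and surfaces are compact and orientable. We write $N(\cdot)$ for a regular neighborhood and follow \cite{Jaco} for standard terms. A properly embedded surface in $E(K)$ is \emph{meridional} if its boundary is non-empty and consists of meridians. The knot $K$ is \emph{m-small} if $E(K)$ has no essential meridional surface. In other words, every connected incompressible meridional surface is a boundary parallel annulus. In that case the meridian bounds no disk in $E(K)$, so by the Loop Theorem it has infinite order in $\pi_1(E(K))$.

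Let $F$ be a possibly empty union of annuli and closed surfaces of positive genus. A \emph{compression body} is a connected manifold $C$ built from $F\times[0,1]$ by adding 0- and 1-handles on the side of $F\times\{1\}$. If $F\neq\emptyset$, no 0-handles are needed. We put
\[
\del_-C=(F\times\{0\})\cup(\del F\times[0,1])\cong F,\qquad \del_+C=\cl(\del C\setminus\del_-C).
\]
A disk in $C$ is \emph{essential} if its boundary is an essential curve of $\del_+C$. An incompressible annulus joining $\del_-C$ to $\del_+C$ is \emph{vertical}.

\begin{rmkks}\label{rmk:cb}
We use these standard facts about a compression body $C$ with $\del_+C$ closed (see \cite{Scharlemann} for background).
\begin{enumerate}
\item $C$ is irreducible, and disjoint disks with boundary in $\del_+C$ cut it into compression bodies.
\item A closed connected incompressible surface of positive genus in $C$ is parallel to a component of $\del_-C$.
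\item Given a non-empty family of disjoint incompressible annuli with boundary in $\del_+C$, either one of them is parallel into $\del_+C$, or some essential disk misses them all. (The disk is obtained by boundary compressing one of the annuli.)
\item Given a vertical annulus, we can write $C=(\del_-C\times[0,1])\cup\text{1-handles}$ so that the annulus is $(\text{curve})\times[0,1]$ and misses the 1-handles.
\end{enumerate}
\end{rmkks}

A \emph{splitting} $Z=V\cup_\s W$ of a 3-manifold is a decomposition into two compression bodies with $V\cap W=\del_+V=\del_+W=\s$. It is a \emph{Heegaard splitting} if $\s$ is closed, and $g(Z)$ is the least genus of such a closed $\s$. A Heegaard splitting is \emph{strongly irreducible} if every essential disk in $V$ meets every essential disk in $W$.

\begin{thm}[Haken \cite{Haken}, Casson--Gordon \cite{CG}]\label{thm:hcg}
\mbox{}
\begin{enumerate}
\item $g(Z\# L)=g(Z)+g(L)$ if $L$ is closed and $Z$ is closed or a knot exterior.
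\item If $Z=V\cup_\s W$ is a strongly irreducible Heegaard splitting and both $V$ and $W$ contain essential disks, then $\del Z$ is incompressible in $Z$.
\end{enumerate}
\end{thm}

\noindent{\bf Generalized splittings.}
A \emph{generalized splitting} of a connected 3-manifold $Z$ is a surface $\cH=\cS\sqcup\cF$ of the following kind. The closed surface $\cF\subset\operatorname{int}Z$ cuts $Z$ into connected \emph{blocks} $R_1,\dots,R_m$. In each block, $\cS\cap R_k$ defines a splitting $R_k=V_k\cup W_k$. Each component of $\cF$ lies in $\del_-W_k\cap\del_-V_l$ for some $k<l$. We set
\[
x(\cH)=\tfrac12\bigl(\chi(\cF)-\chi(\cS)\bigr).
\]
Thus a single splitting surface of genus $g$ with $2b$ boundary curves has $x=g+b-1$. The next lemma is the usual amalgamation \cite{SchultensAm}, with boundary allowed.

\begin{lem}\label{lem:amalgamation}
If $\cH=\cS\sqcup\cF$ is a generalized splitting of $Z$, then $Z$ has a splitting surface $\s$ with $\del\s=\del\cS$ and $x(\s)=x(\cH)$.
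\end{lem}

\begin{proof}
Start with a collar of $Z_-=\del Z\cap\bigcup_kV_k$. For $k=1,\dots,m$ in turn, attach the 0- and 1-handles of $V_k$, and then the handles of $W_k$ upside down, as 2- and 3-handles. This builds $Z$. Reorder the handles by index, and let $\s$ be the level between the 1- and 2-handles. It is connected because $Z$ is, so it is a splitting surface. If $h_j$ is the number of $j$-handles, then
\begin{align*}
\chi(\s)-\chi(Z_-)=2(h_0-h_1)&=\sum_k\bigl(\chi(\del_+V_k)-\chi(\del_-V_k)\bigr)\\
&=\chi(\cS)-\chi(\cF)-\chi(Z_-).\qedhere
\end{align*}
\end{proof}

In the following theorem, (1) and (2) come from Scharlemann--Thompson untelescoping of a minimal genus splitting \cite{ST}, and (3) from \cite[Lemma~6]{Schultens}. See \cite[Section~2]{SS} for an account of all three. (For a solid torus, take a boundary parallel torus.)

\begin{thm}\label{thm:untel}
Let $X$ be an irreducible knot exterior and $\cA\subset X$ a union of disjoint properly embedded incompressible annuli. Then $X$ has a generalized splitting $\cH=\cS\sqcup\cF$, with $\cS$ closed, such that:
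\begin{enumerate}
\item $x(\cH)=g(X)-1$;
\item $\cF$ is incompressible, and the splitting of each block is strongly irreducible;
\item $\cH$ meets $\cA$ transversely, in curves essential in $\cA$.
\end{enumerate}
\end{thm}

\noindent{\bf The exterior of a connected sum.}
Let $Y=P\times S^1$, where $P$ is a sphere with $n+1$ holes. We use the standard model
\[
X=Y\cup X_1\cup\dots\cup X_n,
\]
in which the tori $T_i=\del X_i$ are glued to $n$ components of $\del Y$, meridians going to fibers. The remaining component of $\del Y$ is $\del X$, and its fibers are the meridians of $\#_iK_i$.

\section{Bridge surfaces}\label{sec:bridge}

The knots in this section need not be m-small.

\begin{dfn}
A \emph{$(g,b)$-surface} for $K$ is a splitting surface of $E(K)$ of genus $g$ whose boundary consists of $2b$ meridians.
\end{dfn}

For $b=0$ this is a Heegaard surface of $E(K)$. For $b\ge1$ it is a genus $g$, $b$-bridge surface in the usual sense, intersected with $E(K)$. For example, the trivial knot in $S^3$ has a $(0,b)$-surface for every $b\ge1$.

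\begin{lem}\label{lem:tube}
Suppose that $K$ has a $(g,b)$-surface with $b\ge1$. Then:
\begin{enumerate}
\item $K$ has a $(g+1,b-1)$-surface. Iterating, $g(E(K))\le g+b$.
\item For any knot $K'$, the sum $K\#K'$ has a $(g+g(E(K')),b-1)$-surface.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E(K)=V\cup_\s W$ be the given splitting. Choose an annulus $A$ of $\del_-W$, and let $U=A\times[0,1]$ be the corresponding solid torus in the handle description of $W$. Form $\s^+$ from $\s\cup A$ by pushing a neighborhood of $A$ off $\del E(K)$. One side of $\s^+$ is $(\del_-V\cup A)\times[0,1]$ with the 1-handles of $V$ attached. The other is a copy of $W$, in which we now regard $U$ as a 0-handle and a 1-handle. So $\s^+$ is a $(g+1,b-1)$-surface.

(2) The core $\gamma$ of $U$ is parallel to a meridian of $K$. Removing $N(\gamma)$ turns $U$ into $\del N(\gamma)\times[0,1]$, so $\s^+$ also splits $\cl(E(K)\setminus N(\gamma))$. Now $E(K\#K')$ is obtained by gluing in $E(K')$ in place of $N(\gamma)$. Thus $\s^+$, the torus $\del N(\gamma)$, and a minimal genus Heegaard surface of $E(K')$ form a generalized splitting of $E(K\#K')$. It has $2(b-1)$ boundary meridians, and $x=(g+b-1)+(g(E(K'))-1)$. Apply Lemma~\ref{lem:amalgamation}.
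\end{proof}

\begin{lem}[cf.\ {\cite[Proposition~2.1]{Mo}}]\label{lem:pm}
A knot $K$ admits a primitive meridian if and only if it has a $(g(E(K))-1,1)$-surface.
\end{lem}

\begin{proof}
Given such a surface, the surface $\s^+$ above is a minimal genus Heegaard surface. The core of $A$, pushed to $\s^+$, is joined to a meridian by a vertical annulus. It crosses once the boundary of an essential disk of $U$ chosen to miss the 1-handles. So $K$ admits a primitive meridian.

Conversely, let $E(K)=V\cup_\s W$, an annulus $Q\subset V$ and a disk $D\subset W$ be as in Definition~\ref{dfn:pm}. Put $A=N(Q)\cap\s$. Removing $N(Q)$ from $E(K)$ leaves a copy of $E(K)$ with $A$ as a meridional annulus in its boundary. The surface $\cl(\s\setminus A)$ cuts this copy into $\cl(V\setminus N(Q))$ and $W$. The first is $(\text{annulus}\times[0,1])\cup\text{1-handles}$, by Remarks~\ref{rmk:cb}(4). In the second, $N(A\cup D)$ is a solid torus with $A$ longitudinal, and its frontier is a disk. Hence $W=(A\times[0,1])\cup\text{1-handles}$, and $\cl(\s\setminus A)$ is a $(g(E(K))-1,1)$-surface.
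\end{proof}

\section{The restriction theorem}\label{sec:restriction}

Let $\cH=\cS\sqcup\cF$ be a generalized splitting of $X=Y\cup X_1\cup\dots\cup X_n$. We say that $\cH$ \emph{restricts to $X_i$} if $T_i$ misses $\cF$ and meets $\cS$ only in meridians, and $\cH\cap X_i$ is a generalized splitting of $X_i$ whose compression bodies are the non-empty sets $V_k\cap X_i$ and $W_k\cap X_i$.

\begin{thm}[The Restriction Theorem]\label{thm:restriction}
Suppose that each $K_i$ is m-small and each $X_i$ is irreducible. Then $X$ has a generalized splitting $\cH$ by closed surfaces, with $\cF$ incompressible and $x(\cH)=g(X)-1$, such that for each $i$ either
\begin{enumerate}
\item $\cH$ restricts to $X_i$, or
\item $X_i$ is a solid torus and $\cH\cap T_i=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose disjoint annuli $A_1,\dots,A_n\subset Y$ of the form $(\text{arc})\times S^1$, with boundary on $\del X$, so that $A_i$ cuts off $X_i$ together with a collar. What remains of $X$ is a solid torus in which the annuli are longitudinal. By m-smallness they are $\pi_1$-injective on both sides. Hence $X$ is irreducible, each $\pi_1(X_i)$ injects into $\pi_1(X)$, and no meridian is null-homotopic in $X$. The last fact has the following consequence.
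\begin{itemize}
\item[$(*)$] If a closed surface $S\subset X$ meets $T_i$ transversely in meridians, then every curve essential in $S\cap X_i$ is essential in $S$.
\end{itemize}

Apply Theorem~\ref{thm:untel} with $\cA=\bigcup_iA_i$. Each $T_i$ is isotopic to the union of $A_i$ and an annulus of $\del X$, pushed slightly toward $X_i$. So we can isotope $\cH$ to meet $\bigcup_iT_i$ transversely and only in meridians. Among such positions, choose one with the fewest curves of intersection. Fix $i$ and write $T=T_i$.

\smallskip\noindent
{\bf Case 1: $\cH\cap T=\emptyset$.}
If $X_i$ is a solid torus, (2) holds. Otherwise $T$ is incompressible in $X_i$, hence in $X$. It lies in one of the compression bodies of $\cH$, where it is parallel to a component $F$ of the negative boundary. If the product region is outside $X_i$, then intersecting the block with $X_i$ merely removes a collar of $F$, and (1) holds. If the product region is inside $X_i$, then $F\subset\cF$. Shrink $X_i$ until $T$ lies just beyond $F$. This returns us to the previous situation and affects no other $X_j$.

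\smallskip\noindent
{\bf Case 2: $\cH\cap T\ne\emptyset$.}

\begin{clm}\label{clm:compressible}
Every component of $\cH\cap X_i$ with non-empty boundary is compressible in $X_i$. In particular, $\cF\cap T=\emptyset$.
\end{clm}

An incompressible component would be a boundary parallel annulus, since $K_i$ is m-small. Shrinking $X_i$ across the product region and just past this annulus would remove at least two curves of intersection and create none, contrary to minimality. The components of $\cF\cap X_i$ are incompressible by $(*)$, so they are all closed. This proves the claim.

Thus $T$ lies in a single block $R=V\cup_\s W$. Let $\s'$, $V'$ and $W'$ be the intersections of $\s$, $V$ and $W$ with $X_i$. Every other block lies inside $X_i$ or misses it. To obtain (1), it suffices to show that $V'$ and $W'$ are compression bodies with positive boundary $\s'$.

Note that $T\cap V$ and $T\cap W$ consist of incompressible annuli with boundary on $\s$, and that every component of $\s'$ has boundary. Also, a surface in the interior of $R$ that is properly embedded and compressible in $X_i$ has a compressing disk in $R\cap X_i$, because $\cF$ is incompressible and misses $T$.

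\begin{clm}\label{clm:disks}
There are essential disks $D_V\subset V$ and $D_W\subset W$ contained in $X_i$.
\end{clm}

By Claim~\ref{clm:compressible}, $\s'$ has a compressing disk in $V'$ or $W'$. By symmetry suppose that it is $D_V\subset V'$. It is essential in $V$ by $(*)$. No annulus of $T\cap W$ is parallel into $\s$, for pushing $\s$ just past it would contradict minimality. By Remarks~\ref{rmk:cb}(3), some essential disk $D_W\subset W$ misses $T$. Strong irreducibility forces $D_W$ to meet $D_V$, so $D_W\subset X_i$, as claimed.

Now compress $\s'$ into $V'$ for as long as possible, beginning with $D_V$. That is, attach 2-handles in $V'$ to a collar of $\s'$ until the frontier of the union does not compress into the rest of $V'$. A sphere in this frontier bounds a ball in $V$. The ball misses $T$, because every annulus of $T\cap V$ reaches $\s$. Add these balls, call the result $C\subset V'$, and let $G$ be the frontier of $C$ in $V'$.

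\begin{clm}\label{clm:G}
The surface $G$ is incompressible in $X_i$, and $\s'$ is connected.
\end{clm}

Let $\widehat C$ be the union of $C$ and a collar of all of $\s$ in $V$. Then $\widehat C\cup_\s W$ is a strongly irreducible Heegaard splitting of a submanifold $\widehat R\subset R$, with essential disks on both sides. By Theorem~\ref{thm:hcg}(2), $\del\widehat R$ is incompressible in $\widehat R$. Since $G$ is a union of components of $\del\widehat R\cap X_i$, it follows from $(*)$ that $G$ does not compress into $C\cup W'$. By construction it does not compress into $\cl(V'\setminus C)$. Hence $G$ is incompressible in $R\cap X_i$, and so in $X_i$.

By strong irreducibility, the attaching curve of each 2-handle of $C$ meets $\del D_W$. A component of $\s'$ not containing $\del D_W$ would therefore be parallel to a component of $G$. It would be incompressible, contrary to Claim~\ref{clm:compressible}. This proves Claim~\ref{clm:G}.

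So $C$ is a compression body with $\del_+C=\s'$. It remains to see that the rest of $V'$ is a collar.

\begin{clm}\label{clm:product}
Each component $B$ of $G$ cuts off from $V'$ a product region $U_B$ between $B$ and a subsurface of $\del V'\setminus\s'$, with $U_B\cap C=B$.
\end{clm}

Suppose that $B$ is closed. It is incompressible in $X_i$, hence in $X$, so it cobounds a product $U_B\subset V$ with a component of $\del_-V$. Both $C\setminus B$ and each annulus of $T\cap V$ are connected, miss $B$, and reach $\s$. Therefore they miss $U_B$, as required.

Suppose that $B$ has boundary. By m-smallness it is an annulus, parallel into $T$ through a solid torus $U_B\subset X_i$. As $C$ is connected, either $C\subset U_B$ or $C\cap U_B=B$. In the first case $\del\s'\subset U_B$, and shrinking $X_i$ to $\cl(X_i\setminus U_B)$ makes $T$ disjoint from $\cH$, contrary to minimality. So $C\cap U_B=B$, and $U_B$ misses $\s$. It also misses $\cF$, since a solid torus contains no closed incompressible surface. Hence $U_B\subset V'$, and the claim follows.

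The set $C\cup\bigcup_BU_B$ has no frontier in $V'$ and contains $\s'$. Every component of $V'$ contains an annulus of $T\cap V$, and so meets $\s'$. Therefore $V'=C\cup\bigcup_BU_B$, which is a compression body with positive boundary $\s'$. Exchanging the roles of $D_V$ and $D_W$ gives the same conclusion for $W'$. Thus (1) holds.
\end{proof}

\section{Numerical bounds}\label{sec:bounds}

\begin{thm}\label{thm:bounds}
Let $K_1,\dots,K_n$ be m-small knots in closed orientable 3-manifolds. Then there are $(g_i,b_i)$-surfaces for the knots $K_i$ such that
\[
\sum_{i=1}^n (g_i+b_i-1)\le g(X)-1
\qquad\text{and}\qquad
\sum_{i=1}^n g_i\le g(X).
\]
\end{thm}

\begin{proof}
Write $X_i=E(K_i')\#L_i$ with $E(K_i')$ irreducible and $L_i$ closed. An essential meridional surface in $E(K_i')$ would stay essential in $X_i$, so $K_i'$ is m-small. Summing a $(g,b)$-surface for $K_i'$ with a minimal genus Heegaard surface of $L_i$ gives a $(g+g(L_i),b)$-surface for $K_i$. Moreover $g(X)=g(E(\#_iK_i'))+\sum_ig(L_i)$ by Theorem~\ref{thm:hcg}(1). So we may assume that each $X_i$ is irreducible.

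Take $\cH=\cS\sqcup\cF$ from Theorem~\ref{thm:restriction}, and let $J$ be the set of $i$ such that $\cH$ restricts to $X_i$. For $i\in J$, Lemma~\ref{lem:amalgamation} gives a $(g_i,b_i)$-surface for $K_i$ with
\[
2b_i=|\cS\cap T_i|\qquad\text{and}\qquad g_i+b_i-1=x(\cH\cap X_i).
\]
For $i\notin J$ the exterior $X_i$ is a solid torus. We then take $(g_i,b_i)=(0,1)$ if $M_i=S^3$, and $(g_i,b_i)=(1,0)$ otherwise. Either way, $g_i=g(M_i)$ and $g_i+b_i-1=0$.

\smallskip\noindent
{\bf The first inequality.}
Let $Y'=Y\cup\bigcup_{i\notin J}X_i$. The surface $\cF$ is incompressible and misses every $T_i$. So its components in $Y'$ lie in $Y=P\times S^1$, and are tori. No component of $\cS\cap Y'$ is a disk, since meridians are essential in $X$. None is a sphere, since a sphere of $\cS$ would bound balls on both sides. Hence $\chi(\cF\cap Y')=0$ and $\chi(\cS\cap Y')\le0$, and
\[
g(X)-1=x(\cH)\ge\sum_{i\in J}x(\cH\cap X_i)=\sum_{i=1}^n(g_i+b_i-1).
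\]

\smallskip\noindent
{\bf The second inequality.}
For $i\in J$, let $K_i^*\subset M_i^*$ be the trivial knot in $S^3$ if $b_i>0$, and a core of a Heegaard solid torus of $\mathbb{RP}^3$ if $b_i=0$. In both cases $K_i^*$ has a $(g(M_i^*),b_i)$-surface $\s_i^*$. For $i\notin J$, put $(M_i^*,K_i^*)=(M_i,K_i)$.

For each $i\in J$ in turn, replace $(X_i,\cH\cap X_i)$ by $(E(K_i^*),\s_i^*)$, gluing meridians to fibers and $\del\s_i^*$ to $\cS\cap T_i$. We check that the result is again a generalized splitting. The blocks inside $X_i$ are discarded, and the others keep their order. Only the block $V\cup W$ containing $T_i$ changes. Cut $V$ along the cocores of the 1-handles of the compression body $V\cap X_i$. By Remarks~\ref{rmk:cb}(1), the components of the possibly empty manifold
\[
V_0=\cl(V\setminus X_i)\cup\bigl((V\cap T_i)\times[0,1]\bigr)
\]
are compression bodies. The new $V$ is connected, and is obtained from $V_0$ by adding, on its positive side, the 0- and 1-handles of one side of $\s_i^*$. So it is a compression body. The same applies to $W$.

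We end with a generalized splitting of $E(\#_iK_i^*)$ by closed surfaces. The $i$-th replacement subtracts $g_i-g(M_i^*)$ from $x$, and this number is zero for $i\notin J$. By Lemma~\ref{lem:amalgamation}, $E(\#_iK_i^*)$ has a Heegaard surface of genus $g(X)-\sum_i(g_i-g(M_i^*))$. This is also a Heegaard surface of the closed manifold $\#_iM_i^*$. Theorem~\ref{thm:hcg}(1) now gives
\[
g(X)-\sum_{i=1}^n\bigl(g_i-g(M_i^*)\bigr)\ \ge\ \sum_{i=1}^ng(M_i^*),
\]
that is, $g(X)\ge\sum_ig_i$.
\end{proof}

\section{Morimoto's Conjecture for m-small knots}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$.

\smallskip\noindent
{\bf (1) implies (3).}
Take $(g_i,b_i)$ from Theorem~\ref{thm:bounds}, and put $e_i=g_i+b_i-g(X_i)$. Each $e_i$ is non-negative, by Lemma~\ref{lem:tube}(1) if $b_i>0$ and by definition of $g(X_i)$ if $b_i=0$. The first inequality of Theorem~\ref{thm:bounds} gives
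\[
\sum_{i=1}^ne_i\le g(X)+n-1-\sum_{i=1}^ng(X_i)\le n-2.
\]
The second gives an index $i$ with $g_i<g(X_i)$. Applying Lemma~\ref{lem:tube}(1) exactly $g(X_i)-1-g_i$ times, we obtain a $(g(X_i)-1,e_i+1)$-surface for $K_i$. Here $1\le e_i+1\le n-1$.

\smallskip\noindent
{\bf (3) implies (2).}
Renumber so that $K_1$ has a $(g(X_1)-1,b)$-surface with $1\le b\le n-1$. Put $K'=K_1\#\cdots\#K_b$ and $s=\sum_{i=1}^bg(X_i)$. After $b-1$ applications of Lemma~\ref{lem:tube}(2), we have an $(s-1,1)$-surface for $K'$. If $g(E(K'))=s$, then $K'$ admits a primitive meridian by Lemma~\ref{lem:pm}. This is always so when $b=1$, and in particular when $n=2$. Otherwise $g(E(K'))<s$ by \eqref{eq:upper}, and $2\le b<n$. The inductive hypothesis for $K_1,\dots,K_b$ then supplies the required subset.

\smallskip\noindent
{\bf (2) implies (1).}
Let $K'=\#_{i\in I}K_i$ and $K''=\#_{i\notin I}K_i$. By Lemma~\ref{lem:pm}, $K'$ has a $(g(E(K'))-1,1)$-surface. Lemma~\ref{lem:tube}(2) and \eqref{eq:upper} give
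\[
g(X)\le g(E(K'))-1+g(E(K''))<\sum_{i=1}^ng(X_i).\qedhere
\]
\end{proof}

\end{document}
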